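\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,hmargin={2cm,2cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\downc}{{\downarrow}}
\newcommand{\upc}{{\uparrow}}
\newcommand{\modto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Core-compact dcpos need not be sober}
\author{Claude}
\date{Autonomous unpublished manuscript}

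\begin{abstract}
We construct, in ZFC, a directed complete ordered set whose Scott topology is second countable and core-compact but neither sober nor locally compact. In D.~Hofmann's study of spaces by means of modules, the lattice of open sets depends only on the isomorphism type of a space in the category of modules, whereas sobriety is a completeness property. We start from a locally compact sober space built from a Lawvere metric, and pass to a subspace which has the same modules but misses a point. The action of $[0,\infty)$ gives the room needed to make this subspace a dcpo with its Scott topology. In the opposite direction, we prove that a second countable dcpo is sober whenever it has an analytic Lawvere dense subset, which extends a recent theorem of He and Zhang. Finally, we obtain $2^{\frc}$ non-isomorphic dcpos which share one countably based continuous lattice of Scott open sets.
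\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is about a pattern familiar from domain theory: the dcpos which are known to be core-compact are also sober and locally compact. Here a dcpo carries its Scott topology, and a space is \emph{core-compact} if its lattice of open sets is continuous or, equivalently, if it is exponentiable. Continuous and quasicontinuous dcpos follow the pattern. So do all core-compact complete lattices, since for them the binary supremum is jointly continuous (see \citep{GHKLMS} for these facts). A core-compact space which is sober is locally compact \citep{HL78}, and one which is merely well-filtered is already sober \citep{LWX20}. On the other hand, dcpos need not be sober \citep{Joh81}, and neither need complete lattices \citep{Isb82}. This leaves two questions.
\begin{itemize}
\item[(Q1)] Is every core-compact dcpo sober?
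\item[(Q2)] Is every core-compact dcpo locally compact?
\end{itemize}
We refer to \citep{Jia18} and \citep{XZ21} for the circle of problems to which they belong. For arbitrary spaces both answers are negative by an example in \citep{HL78}, so the difficulty is to have the topology determined by the order. The most recent progress known to us is on the positive side: \citet[Theorem 4.13]{HZ26} prove that a dcpo is sober if it is locally compact and second countable. To our knowledge (Q1) and (Q2) have remained open.

We answer both questions in the negative (Theorem \ref{ThmMain} and Corollary \ref{CorNotLC}):
\begin{quote}
\emph{There is a dcpo whose Scott topology is second countable and core-compact, but neither sober nor locally compact.}
\end{quote}
In particular, local compactness cannot be weakened to core-compactness in the theorem of He and Zhang. No set-theoretic hypothesis beyond ZFC is used.

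The construction can be described in the language of \citep{Hof10}, where topological, metric and approach spaces are all treated as categories and compared through their modules. There are three points of contact. Firstly, a space and its sobrification are isomorphic in the category of modules. Our counterexample is a subspace $P$ of a good space $X$ for which the module induced by the inclusion is invertible. Secondly, ordered and metric compact Hausdorff spaces are a source of exponentiable spaces, and $X$ can be described in terms of one. Thirdly, replacing truth values by distances provides shifts $x\mapsto x+u$ by arbitrarily small amounts. In \citep{Hof10} such shifts are used to prove exponentiability. Here we use a small shift to make room for a \emph{mark} on a point. A mark is almost invisible to the topology, but the order sees it. Each mark carries an ordinal, and these ordinals decrease as one moves up in $P$. This excludes all unwanted directed sets, while enough increasing sequences remain to generate the topology.

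In Section \ref{SectModules} we reduce the problem to finding a suitable pair $P\subseteq X$. Section \ref{SectSpace} introduces $X$, a variant of a compact semilattice due to \citet{Law70}. The marks are obtained in Section \ref{SectMarks} from the combinatorics of slaloms, and Section \ref{SectExample} contains the example. In Section \ref{SectAnalytic} we show that a second countable dcpo with an analytic Lawvere dense subset is sober. This contains the theorem of He and Zhang, and it explains why our example involves non-constructive choices. Section \ref{SectConsequences} collects some consequences. We do not settle whether a \emph{locally compact} dcpo without a countable base has to be sober.

Before starting, we fix some conventions.
\begin{enumerate}
\item All spaces are T$_0$ and are ordered by specialisation, so that $\downc x=\overline{\{x\}}$ and open sets are up-closed. This is the opposite of the order used in \citep{Hof10}.
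\item Directed sets are non-empty, and increasing sequences need not be strictly increasing. Compactness does not include the Hausdorff axiom. A space is locally compact if each point has a base of compact neighbourhoods.
\item ``Almost all'' means ``all but finitely many'', $b\subseteq^*c$ means that $b\setminus c$ is finite, $0\in\N$, and $\frc=2^{\aleph_0}$.
\end{enumerate}

\section{Spaces with the same modules}\label{SectModules}

We begin with the part of \citep[Sections 1 and 4--6]{Hof10} that we need. A space $X$ is described by its convergence relation $a$ between the set $UX$ of ultrafilters and $X$. A \emph{module} $\varphi\colon X\modto Y$ is a relation between $UX$ and $Y$ which is compatible with the convergence of both spaces. Modules compose by the rule $\psi\circ\varphi=\psi\cdot U\varphi\cdot m_X^\circ$, where $m$ is the multiplication of the ultrafilter monad and $(-)^\circ$ is the converse, and $a$ is the identity on $X$. The relation $Ua\cdot m_X^\circ$ on $UX$ is given by
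\[
\frx\sqsubseteq\fry\iff\overline{A}\in\fry\text{ for all }A\in\frx .
\]
The modules $1\modto X$ are the closed subsets of $X$. Consequently, spaces which are isomorphic in the category of modules have isomorphic lattices of open sets. Sobriety behaves differently: it says that every right adjoint module $X\modto 1$ is represented by a point \citep{CH09}, and points can be lost under such an isomorphism.

The inclusion $i\colon P\to X$ of a subspace induces modules $i_*=a\cdot Ui$ and $i^*=i^\circ\cdot a$, and $i^*\circ i_*$ is the identity on $P$. We call $P$ \emph{Lawvere dense} in $X$ if
\[
\text{for every $x\in X$ and every open $V\ni x$, there is some $p\in P\cap V$ with $p\le x$.}
\]
This is density for the closure studied in \citep{HT10}, also known as the b-closure. The following facts are known, and we include the short argument.

\begin{lemma}\label{LemDense}
Let $P$ be Lawvere dense in $X$. Then $i_*$ and $i^*$ are inverse to each other, and $V\mapsto V\cap P$ is an isomorphism $\calO X\to\calO P$ between the lattices of open sets. If $P\neq X$, then $P$ is not sober.
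\end{lemma}
\begin{proof}
The composite $i_*\circ i^*$ relates $\frx$ to $x$ precisely if there is an ultrafilter $\fry$ with $P\in\fry$, $\frx\sqsubseteq\fry$ and $\fry\to x$. This implies $\frx\to x$. Conversely, let $\frx\to x$. By density, some ultrafilter $\fry$ contains $P\cap\downc x$ and converges to $x$. Since $\downc x\subseteq\overline A$ for all $A\in\frx$, we have $\frx\sqsubseteq\fry$. Hence $i_*\circ i^*=a$.

The resulting isomorphism of lattices can also be checked by hand. The map $V\mapsto V\cap P$ is monotone and surjective. If $V\cap P\subseteq W$ for an open $W$ and $x\in V$, then some $p\le x$ lies in $V\cap P$, hence in $W$, and so $x\in W$.

Finally, let $x\in X\setminus P$ and $C=P\cap\downc x$. An open subset of $X$ meets $C$ if and only if it contains $x$. Hence $C$ is an irreducible closed subset of $P$. A generic point of $C$ would have the same neighbourhoods in $X$ as $x$, so there is none.
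\end{proof}

Thus core-compactness passes from $X$ to $P$ at no cost. What needs work is to keep the topology of $P$ under the control of its order.

\begin{lemma}\label{LemScott}
Let $X$ be a first countable space which has directed suprema and whose open sets are Scott open. Let $P\subseteq X$ be closed under directed suprema, and assume that
\begin{itemize}
\item[$(*)$] whenever a sequence in $P$ converges to $x\in P$, there is an increasing sequence in $P$ with supremum $x$, each term of which lies below some term of the given sequence.
\end{itemize}
Then the subspace topology of $P$ is its Scott topology.
\end{lemma}
\begin{proof}
Directed suprema in $P$ are those of $X$, so the open sets of the subspace $P$ are Scott open. Let $C$ be Scott closed in $P$, and let $x\in P$ belong to the closure of $C$ in $X$. Then some sequence in $C$ converges to $x$. The increasing sequence given by $(*)$ lies in $C$ because $C$ is down-closed in $P$. Hence $x\in C$.
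\end{proof}

We therefore look for a core-compact $X$ and a proper Lawvere dense subset $P$ as in Lemma \ref{LemScott}.

\begin{remark}
A continuous dcpo cannot serve as $X$. Given $y\ll x$, choose $z$ with $y\ll z\ll x$. Density gives $p\in P$ with $y\ll p\le z$. Hence $P$ is a basis of $X$, and if it is closed under directed suprema, then $P=X$.
\end{remark}

\section{A space of slaloms}\label{SectSpace}

Let $\Omega$ be the disjoint union of non-empty finite sets $\Omega_n$ ($n\in\N$). These sets are arbitrary in this section and will be specified in the next one. For $b\subseteq\Omega$ we write $b_n=b\cap\Omega_n$ and $b_{\ge k}=\bigcup_{n\ge k}b_n$, and we put
\[
\norm{b}=\sup_{n\in\N}\frac{\log_2(1+|b_n|)}{n+1}\in[0,\infty],
\qquad\qquad
\eps_k=\frac{\log_2(k+2)}{k+1}.
\]
The numbers $\eps_k$ are positive and decrease to $0$. The function $\norm{-}$ is monotone, and it is lower semicontinuous on the Cantor space $2^\Omega$. From $1+|b_n\cup c_n|\le(1+|b_n|)(1+|c_n|)$ we get
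\begin{equation}\label{EqTriangle}
\norm{b\cup c}\le\norm{b}+\norm{c}.
\end{equation}
Hence $d(b,c)=\norm{c\setminus b}$ is a lower semicontinuous metric in the sense of \citep{Law73}, so that $2^\Omega$ is a metric compact Hausdorff space in the terminology of \citep{Hof10}. Our space is the epigraph of the representable module $d(\varnothing,-)$:
\[
X=\{(b,t)\in 2^\Omega\times[0,\infty)\mid\norm{b}\le t\}.
\]
It carries the action $(b,t)+u=(b,t+u)$ of $[0,\infty)$. We give $X$ the topology with the countable base
\[
V(F,s)=\{(b,t)\in X\mid b\cap F=\varnothing,\ t<s\}\qquad(F\subseteq\Omega\text{ finite},\ s>0\text{ rational}).
\]
This topology is T$_0$, and its specialisation order is
\[
(b,t)\le(c,s)\iff b\supseteq c\ \text{ and }\ t\ge s .
\]
Every non-empty family $(b^j,t_j)$ has the supremum $(\bigcap_jb^j,\inf_jt_j)$, and $(\varnothing,0)$ is the top element. From this formula one sees that the sets $V(F,s)$ are Scott open.

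\begin{proposition}\label{PropX}
The space $X$ is second countable, locally compact and sober. In particular, it is core-compact.
\end{proposition}
\begin{proof}
The set $K(F,s)=\{(b,t)\in X\mid b\cap F=\varnothing,\ t\le s\}$ is closed in the compact Hausdorff space $2^\Omega\times[0,s]$. It is therefore compact in the coarser topology which it inherits from $X$. If $(b,t)\in V(F,s)$ and $s'$ is a rational with $t<s'<s$, then
\[
(b,t)\in V(F,s')\subseteq K(F,s')\subseteq V(F,s).
\]
Hence $X$ is locally compact.

Let $C$ be an irreducible closed set with supremum $x$. The open sets $\{(b,t)\mid\omega\notin b\}$ for $\omega\in\Omega$ and $\{(b,t)\mid t<s\}$ for $s>0$ form a subbase. By the formula for suprema, each of them which contains $x$ meets $C$. By irreducibility, every neighbourhood of $x$ meets $C$. Hence $x\in C$ and $C=\downc x$.
\end{proof}

The logarithm in the definition of $\norm{-}$ makes it cheap to unite $n+1$ subsets of $\Omega_n$ when $n$ is large. As a result, all convergence in $X$ is witnessed by the order.

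\begin{lemma}\label{LemLower}
If a sequence in $X$ converges to $x$, then there is an increasing sequence in $X$ with supremum $x$, each term of which lies below some term of the given sequence.
\end{lemma}
\begin{proof}
Write $x=(b,t)$. The given sequence has a subsequence $(b^j,t_j)$ such that
\[
t_j\le t+\eps_j\qquad\text{and}\qquad b^j_n\subseteq b_n\ \text{ for all }n\le j .
\]
Put $c^k=b\cup\bigcup_{j\ge k}b^j$. For $n\le k$ we have $c^k_n=b_n$. For $n>k$, the set $c^k_n$ is the union of $b_n$ and the sets $b^j_n$ with $k\le j<n$. These are at most $n+1$ sets, and $b$ and the $b^j$ with $j\ge k$ have norm at most $t+\eps_k$. Therefore
\[
1+|c^k_n|\le(n+1)\,2^{(t+\eps_k)(n+1)},\qquad\text{whence}\qquad
\frac{\log_2(1+|c^k_n|)}{n+1}\le t+\eps_k+\eps_n\le t+2\eps_k .
\]
Thus $x_k=(c^k,t+2\eps_k)$ belongs to $X$. The sequence $(x_k)$ is increasing, and $x_k\le(b^k,t_k)$. Its supremum is $(b,t)$, since $c^k_n=b_n$ for $k\ge n$.
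\end{proof}

Applying Lemma \ref{LemScott} with $P=X$, we conclude:

\begin{corollary}\label{CorXScott}
The topology of $X$ is its Scott topology.
\end{corollary}

\begin{remark}
The use of logarithms on finite blocks is taken from the example in \citep{Law70} of a compact semilattice without small semilattices; see also \citep[Section VI-4]{GHKLMS}. We claim no novelty for this section.
\end{remark}

\section{A detour through set theory}\label{SectMarks}

We need a transfinite supply of very thin subsets of $\Omega$, arranged so that a set of finite norm almost contains only boundedly many of them. The tool is localisation by slaloms \citep{Bar84}. The cardinal $\kappa$ in the next proof is a form of the transitive additivity of measure studied in \citep{Paw85}, and the coding of blocks is the usual one in that subject. We will not need to know the value of $\kappa$.

\begin{lemma}\label{LemSlalom}
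There are non-empty finite sets $\Lambda_n$ $(n\in\N)$, an infinite cardinal $\kappa$ and subsets $E^\alpha_n\subseteq\Lambda_n$ $(\alpha<\kappa)$ with $|E^\alpha_n|\le n+1$, such that the following holds. If $S_n\subseteq\Lambda_n$ and $|S_n|\le 2^{n^2}$ for almost all $n$, then
\[
\{\alpha<\kappa\mid E^\alpha_n\subseteq S_n\text{ for almost all }n\}
\]
is bounded in $\kappa$.
\end{lemma}
\begin{proof}
Consider pairs $(\Lambda,F)$, where $\Lambda=(\Lambda_n)$ is a sequence of non-empty finite sets and $F\subseteq\prod_n\Lambda_n$. For $w\colon\N\to\N$, call such a pair \emph{$w$-localisable} if there are sets $S_n\subseteq\Lambda_n$ with $|S_n|\le w(n)$ such that each $f\in F$ satisfies $f(n)\in S_n$ for almost all $n$.

Put $H(n)=2^{n^2}$. If $|\Lambda_n|>H(n)$ for all $n$, then $(\Lambda,\prod_n\Lambda_n)$ is not $H$-localisable, since one can choose $f(n)\notin S_n$ for every $n$. Among the pairs which are not $H$-localisable, fix $(\Lambda,F)$ with $\kappa=|F|$ as small as possible. Since $H(n)\to\infty$, the cardinal $\kappa$ is infinite.

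We claim that $(\Lambda,G)$ is localisable for $w(n)=n+1$ whenever $|G|<\kappa$. The non-empty finite intervals
\[
I_l=\{n\in\N\mid H(l)\le n+1<H(l+1)\}\qquad(l\in\N)
\]
partition $\N$. Put $\Lambda'_l=\prod_{n\in I_l}\Lambda_n$ and $G'=\{(g|_{I_l})_l\mid g\in G\}$. By minimality of $\kappa$, the pair $(\Lambda',G')$ is $H$-localisable, say by sets $S'_l$. For $n\in I_l$ put $S_n=\{\sigma(n)\mid\sigma\in S'_l\}$. Then $|S_n|\le H(l)\le n+1$, and each $g\in G$ satisfies $g(n)\in S_n$ for almost all $n$. This proves the claim.

Now enumerate $F=\{f_\xi\mid\xi<\kappa\}$. For $\alpha<\kappa$, the claim applies to $G=\{f_\xi\mid\xi\le\alpha\}$, and we let $(E^\alpha_n)_n$ be the resulting sets. Suppose that $(S_n)$ is as in the statement and that the displayed set is unbounded. Then every $f_\xi$ satisfies $f_\xi(n)\in S_n$ for almost all $n$. After replacing the finitely many $S_n$ which are too large by the empty set, we find that $(\Lambda,F)$ is $H$-localisable, a contradiction.
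\end{proof}

From now on we take $\Omega_n=\Lambda_n\times\{0,1\}^n$. The second factor serves to produce many almost disjoint copies of each $E^\alpha$, by means of the branches of the binary tree. For $\alpha<\kappa$ and $\rho\in\{0,1\}^\N$, let $\rho|n$ be the string of the first $n$ values of $\rho$, and define the \emph{mark}
\[
m(\alpha,\rho)=\bigcup_{n\in\N}E^\alpha_n\times\{\rho|n\}\subseteq\Omega .
\]

\begin{proposition}\label{PropMarks}
The marks have the following properties.
\begin{enumerate}
\item\label{M1} $\norm{m(\alpha,\rho)_{\ge k}}\le\eps_k$ for all $k\in\N$.
\item\label{M2} If $\rho\neq\rho'$, then $m(\alpha,\rho)\cap m(\alpha',\rho')$ is finite, for all $\alpha,\alpha'<\kappa$.
\item\label{M3} For each $b\subseteq\Omega$ with $\norm{b}<\infty$ there is an ordinal $h(b)<\kappa$ such that $m(\alpha,\rho)\subseteq^*b$ implies $\alpha<h(b)$.
\end{enumerate}
\end{proposition}
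\begin{proof}
The first assertion follows from $|E^\alpha_n|\le n+1$, and the second from $\rho|n\neq\rho'|n$ for almost all $n$. For the third, let $S_n$ be the projection of $b_n$ to $\Lambda_n$. Then $|S_n|\le2^{\norm{b}(n+1)}$, which is at most $2^{n^2}$ for almost all $n$. If $m(\alpha,\rho)\subseteq^*b$, then $E^\alpha_n\subseteq S_n$ for almost all $n$. By Lemma \ref{LemSlalom}, the ordinals $\alpha$ with this property have a bound below $\kappa$. Since $\kappa$ is a limit ordinal, they also have a strict one.
\end{proof}

\section{A dense dcpo without a top}\label{SectExample}

The subset $P\subseteq X$ has two tasks. It must approximate every point of $X$ from below, and it must contain enough increasing sequences for $(*)$. Accordingly, a \emph{request} is either
\begin{itemize}
\item a pair $r=(x,k)\in X\times\N$, whose \emph{root} is $x$, or
\item an increasing sequence $r=(x_k)_{k\in\N}$ in $X$, whose \emph{root} is $x_0$.
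\end{itemize}
Since $|X|=\frc$, there are $\frc$ requests. We can therefore choose pairwise distinct $\rho_r\in\{0,1\}^\N$, one for each request $r$. If $r$ has root $(b,t)$, we put
\[
\alpha_r=h(b)\qquad\text{and}\qquad m^r=m(\alpha_r,\rho_r).
\]
Thus the ordinal of the mark $m^r$ exceeds the ordinals of all marks which are almost contained in $b$.

For any $x=(b,t)\in X$ and $k\in\N$, the shift $x+\eps_k$ has room for the tail of $m^r$. That is, by \eqref{EqTriangle} and Proposition \ref{PropMarks}\eqref{M1},
\[
x[r,k]=(b\cup m^r_{\ge k},\,t+\eps_k)
\]
is a point of $X$, and $x[r,k]\le x+\eps_k\le x$. The \emph{answer} to a request $r$ is the set
\[
Q_r=\begin{cases}
\{x[r,k]\}&\text{if }r=(x,k),\\
\{x_k[r,k]\mid k\in\N\}&\text{if }r=(x_k)_{k\in\N}.
\end{cases}
\]
The marks disappear in the limit:

\begin{lemma}\label{LemLimit}
\begin{enumerate}
\item\label{L1} For every $x\in X$, the points $x[(x,k),k]$ lie below $x$ and converge to $x$ as $k\to\infty$.
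\item\label{L2} If $r=(x_k)_{k\in\N}$ is an increasing sequence, then $(x_k[r,k])_{k\in\N}$ is increasing and has the same supremum as $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing from $x$ to $x[r,k]$ does not change the first component on the blocks $\Omega_n$ with $n<k$, and it raises the second component by $\eps_k$. This gives \eqref{L1} and, by the formula for suprema, the equality of the suprema in \eqref{L2}. The new sequence is increasing because $m^r_{\ge k}$ and $\eps_k$ decrease with $k$.
\end{proof}

On the other hand, the marks severely restrict the order between different answers.

\begin{lemma}\label{LemRank}
Let $y\in Q_r$ and $z\in Q_q$ with $y\le z$. Then $q=r$ or $\alpha_q<\alpha_r$. In particular, the sets $Q_r$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $(b,t)$ be the root of $r$. The first components of an increasing sequence decrease, so the first component of $y$ is contained in $b\cup m^r$. It contains the first component of $z$, which in turn contains almost all of $m^q$. Hence $m^q\subseteq^*b\cup m^r$. If $q\neq r$, then $m^q\cap m^r$ is finite by Proposition \ref{PropMarks}\eqref{M2}, and so $m^q\subseteq^*b$. Proposition \ref{PropMarks}\eqref{M3} now gives $\alpha_q<h(b)=\alpha_r$.

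A common point of $Q_r$ and $Q_q$ with $q\neq r$ would give both $\alpha_q<\alpha_r$ and $\alpha_r<\alpha_q$.
\end{proof}

We cannot answer all requests, since the answer to a sequence forces its supremum into $P$. We grant all pairs, and we grant a sequence once its supremum is present. Formally, let $R_0=X\times\N$, and let $R_{n+1}$ consist of $R_n$ and all increasing sequences whose supremum belongs to $\bigcup_{r\in R_n}Q_r$. Put
\[
R=\bigcup_{n\in\N}R_n\qquad\text{and}\qquad P=\bigcup_{r\in R}Q_r .
\]
By construction,
\begin{equation}\label{EqGranted}
\text{an increasing sequence in $X$ belongs to $R$ if and only if its supremum belongs to $P$.}
\end{equation}

\begin{proposition}\label{PropDcpo}
The set $P$ is closed in $X$ under directed suprema.
\end{proposition}
\begin{proof}
Let $D\subseteq P$ be directed. Among the requests $r\in R$ with $D\cap Q_r\neq\varnothing$, choose one for which the ordinal $\alpha_r$ is least, and pick $y\in D\cap Q_r$. By Lemma \ref{LemRank}, the set $D'=D\cap\upc y$ is contained in $Q_r$. Since $D$ is directed, $D'$ is directed and has the same supremum as $D$.

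If $D'$ is finite, this supremum belongs to $D'$. Otherwise $r$ is a sequence $(x_k)$, and $D'$ contains $x_k[r,k]$ for infinitely many $k$. By Lemma \ref{LemLimit}\eqref{L2}, the supremum of $D'$ is then the supremum of $r$, which belongs to $P$ by \eqref{EqGranted}.
\end{proof}

\begin{proposition}\label{PropDenseStar}
The set $P$ is Lawvere dense in $X$, does not contain the top element of $X$, and satisfies $(*)$.
\end{proposition}
\begin{proof}
Density follows from Lemma \ref{LemLimit}\eqref{L1}, since $R$ contains all pairs. Every point of $P$ has a positive second component, so $(\varnothing,0)\notin P$.

Suppose that a sequence in $P$ converges to $x\in P$. Lemma \ref{LemLower} gives an increasing sequence $r=(x_k)$ in $X$ with supremum $x$ whose terms lie below terms of the given sequence. By \eqref{EqGranted} we have $r\in R$, so the points $x_k[r,k]\le x_k$ belong to $P$. By Lemma \ref{LemLimit}\eqref{L2}, they form an increasing sequence with supremum $x$.
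\end{proof}

By Proposition \ref{PropDcpo}, $P$ is a dcpo. By Proposition \ref{PropDenseStar} and Lemma \ref{LemScott}, its Scott topology is the subspace topology. Lemma \ref{LemDense} now shows that $\calO P\cong\calO X$ and that $P$ is not sober, and $\calO X$ is a continuous lattice by Proposition \ref{PropX}. Altogether we have proved

\begin{theorem}\label{ThmMain}
The dcpo $P$ is second countable and core-compact in its Scott topology, but it is not sober. Its sobrification is the locally compact sober dcpo $X$.
\end{theorem}

Explicitly, $P$ itself is irreducible and has no greatest element. That $P$ is not locally compact will follow from the results of the next section.

\section{Definable dcpos are better behaved}\label{SectAnalytic}

The construction of $P$ depends on a well-ordered family of marks and on the choice of the $\rho_r$. We now show that some departure from explicit definitions cannot be avoided. The starting point is a weak form of Lemma \ref{LemLower} which holds in every dcpo.

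\begin{lemma}\label{LemCommonLower}
Let $(w_j)$ be a sequence in a dcpo $Y$ which converges to $p$, and let $V$ be an open neighbourhood of $p$. Then some $y\in V$ lies below $w_j$ for infinitely many $j$.
\end{lemma}
\begin{proof}
Suppose not. We claim that the down-closed set
\[
C_k=(Y\setminus V)\cup\bigcup_{j\ge k}\downc w_j
\]
is Scott closed for each $k$. Let $D\subseteq C_k$ be directed. We may assume that its supremum lies in $V$, so that there is some $y\in D\cap V$. The directed set $D\cap\upc y$ is covered by the finitely many sets $\downc w_j$ with $j\ge k$ and $y\le w_j$. It is therefore contained in one of them, and so is the supremum of $D$. This proves the claim.

Since $p$ lies below only finitely many $w_j$, we have $p\notin C_k$ for some $k$. But $w_j\in C_k$ for all $j\ge k$, which contradicts $w_j\to p$.
\end{proof}

Let now $Y$ be a dcpo with a countable base $(B_n)_{n\in\N}$ for its Scott topology. The map
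\[
\gamma\colon Y\to2^\N,\qquad\gamma(p)=\{n\mid p\in B_n\},
\]
satisfies $p\le q\iff\gamma(p)\subseteq\gamma(q)$. We call $M\subseteq Y$ \emph{analytic} (respectively \emph{Borel}) if, for some choice of the base, $\gamma(M)$ is analytic (respectively Borel) in the Cantor space.

Recall that a well-founded relation $\prec$ has the rank function $\rk z=\sup\{\rk z'+1\mid z'\prec z\}$. We use the boundedness theorem \citep[Theorem 31.1]{Kec95}: \emph{if a well-founded relation on a Polish space $Z$ is analytic as a subset of $Z\times Z$, then its ranks are bounded by a countable ordinal.}

\begin{theorem}\label{ThmAnalytic}
A second countable dcpo which has an analytic Lawvere dense subset is sober.
\end{theorem}
\begin{proof}
Let $M\subseteq Y$ be analytic and Lawvere dense, and let $C\subseteq Y$ be irreducible and closed. Enumerate the set $N=\{n\mid B_n\cap C\neq\varnothing\}$ as $n_0,n_1,\dots$, with repetitions if necessary, and put $V_i=B_{n_0}\cap\dots\cap B_{n_i}$. Each $V_i$ meets $C$, and every open set which meets $C$ contains almost all $V_i$. Moreover, $p\in C$ if and only if $\gamma(p)\subseteq N$. On
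\[
Z=\{(i,w)\mid i\in\N,\ w\in M\cap C\cap V_i\}
\]
we define
\[
(j,w')\prec(i,w)\iff i<j\ \text{ and }\ w\le w' .
\]
Via $\gamma$, this is an analytic relation on the Polish space $\N\times2^\N$.

Suppose that $\prec$ is well-founded. We show by induction on $\alpha<\omega_1$ that, for every $i$, there is some $(i,w)\in Z$ of rank at least $\alpha$. Fix $i$ and pick $p\in C\cap V_i$. For $\alpha=0$, density gives $w\in M\cap V_i$ with $w\le p$, and then $(i,w)\in Z$.

For $\alpha>0$, choose ordinals $\alpha_0\le\alpha_1\le\dots<\alpha$ with $\sup_j(\alpha_j+1)=\alpha$. By the induction hypothesis there are $(j,w_j)\in Z$ of rank at least $\alpha_j$. Since $w_j\in V_j$, the sequence $(w_j)$ converges to $p$. By Lemma \ref{LemCommonLower}, some $y\in V_i$ lies below $w_j$ for infinitely many $j$. By density, there is $w\in M\cap V_i$ with $w\le y$, and $w\in C$ because $C$ is down-closed. Then $(j,w_j)\prec(i,w)$ for infinitely many $j$, so that $\rk(i,w)\ge\alpha$. This completes the induction, and it contradicts the boundedness theorem.

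Hence $\prec$ is not well-founded. This means that there are $i_0<i_1<\cdots$ and $w_0\le w_1\le\cdots$ with $w_k\in C\cap V_{i_k}$. The supremum $x$ of the $w_k$ belongs to $C$ and to every $V_i$. Therefore every open set which meets $C$ contains $x$, and $C=\downc x$.
\end{proof}

In particular, a second countable dcpo which is itself analytic is sober. Local compactness also supplies a definable dense subset.

\begin{lemma}\label{LemBorel}
A second countable locally compact dcpo $Y$ has a Borel Lawvere dense subset.
\end{lemma}
\begin{proof}
For a compact $K\subseteq Y$, consider the up-closed set
\[
A_K=\{e\subseteq\N\mid\gamma(p)\subseteq e\text{ for some }p\in K\}.
\]
If $e\notin A_K$, then $K$ is covered by the $B_l$ with $l\notin e$, hence by the $B_l$ with $l$ in a finite set $L$ disjoint from $e$. No set disjoint from $L$ belongs to $A_K$. Thus $A_K$ is closed in the Cantor space, and by Zorn's lemma each of its elements contains a minimal one. The minimal elements form the Borel set
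\[
\{e\in A_K\mid e\setminus\{l\}\notin A_K\text{ for all }l\in e\}.
\]
Each of them is of the form $\gamma(w)$ with $w\in K$. Writing $M_K$ for the set of these $w$, we see that $M_K$ is Borel and that every point of $K$ lies above a point of $M_K$.

For each pair $(n,l)$ for which there is a compact $K$ with $B_n\subseteq K\subseteq B_l$, choose one such $K$. Let $M$ be the union of the countably many corresponding sets $M_K$. If $V$ is an open neighbourhood of $p$, then by local compactness $p\in K\subseteq V$ for one of the chosen $K$. Hence some $w\in M\cap V$ lies below $p$.
\end{proof}

\begin{remark}
Theorem \ref{ThmAnalytic} and Lemma \ref{LemBorel} together give the theorem of \citet{HZ26} that second countable locally compact dcpos are sober. That result is theirs, and their proof also makes use of Polish spaces and of an induction over the countable ordinals. What Theorem \ref{ThmAnalytic} adds is that definability suffices, without any compactness assumption.
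\end{remark}

Since a core-compact sober space is locally compact \citep{HL78}, we arrive at

\begin{corollary}\label{CorEquiv}
For a second countable core-compact dcpo $Y$, the following assertions are equivalent.
\begin{enumerate}
\item $Y$ is sober.
\item $Y$ is locally compact.
\item $Y$ has a Borel Lawvere dense subset.
\item $Y$ has an analytic Lawvere dense subset.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{CorNotLC}
The core-compact dcpo $P$ of Theorem \ref{ThmMain} is not locally compact.
\end{corollary}

\section{Consequences, and a remaining question}\label{SectConsequences}

\subsection{Dcpos with the same open sets}
In general a dcpo is not determined by its lattice of Scott open sets \citep{HGJX18}, but a quasicontinuous dcpo is determined by it among all dcpos \citep{ZX18}. The latter result does not extend to locally compact sober dcpos, even second countable ones, since $\calO P\cong\calO X$ by Theorem \ref{ThmMain} and Corollary \ref{CorXScott}. In fact, uniqueness fails on a large scale.

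\begin{corollary}
There are $2^{\frc}$ pairwise non-isomorphic dcpos whose lattices of Scott open sets are all isomorphic to the countably based continuous lattice $\calO X$.
\end{corollary}
\begin{proof}
For $T\subseteq X$, define $P_T$ in the same way as $P$, but starting from
\[
R_0=\{(x,k)\in X\times\N\mid k\ge1\text{ or }x\in T\}.
\]
The pairs were needed only for density, where those with $k\ge 1$ suffice. Hence the proof of Theorem \ref{ThmMain} applies to each $P_T$. By Lemma \ref{LemRank}, $P_T$ contains $x[(x,0),0]$ if and only if $x\in T$. Thus the $P_T$ are $2^{\frc}$ distinct subsets of $X$.

An order isomorphism $P_T\to P_{T'}$ is a homeomorphism, so it extends to a homeomorphism of the common sobrification $X$. Such a homeomorphism is determined by the inverse images of countably many basic open sets, so there are at most $\frc$ of them. Therefore each isomorphism class contains at most $\frc$ of the $P_T$.
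\end{proof}

Adjoining a bottom element turns $X$ into a complete lattice and each $P_T$ into a compact dcpo, while it adds a new top element to each of the lattices of open sets. Hence the same failure occurs for a second countable, locally compact, sober complete lattice.

\subsection{Further properties of the example}
The dcpo $P$ is \emph{meet-continuous}: if $x\le\sup D$ for a directed set $D\subseteq P$, then $x$ lies in the closure of $\downc x\cap\downc D$. Indeed, $x$ lies in the closure of $D$, so some sequence in $D$ converges to $x$, and $(*)$ gives an increasing sequence in $\downc x\cap\downc D$ with supremum $x$. Thus adding meet-continuity to the hypothesis does not change the answers to (Q1) and (Q2). By the theorem of \citet{LWX20} quoted in the introduction, $P$ is not well-filtered.

\subsection{The locally compact case}
We do not know whether every locally compact dcpo is sober. By the theorem of He and Zhang, a counterexample cannot be second countable. Our construction does not produce one. A locally compact Lawvere dense subspace has to contain the minimal points of a base of compact neighbourhoods, whereas placing a mark on a point moves it strictly downwards.

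\end{document}
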